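\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ue}{u_{\eps}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HP}{\overline{\R^2_+}}

\begin{document}

\title[A Short Proof of Slow Motion for Multilayer Dislocations]{A Short Proof of Slow Motion for Multilayer Dislocations with Dynamic Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Gao and Patrizi on the heat equation in the half-plane with a dynamic boundary condition of Peierls--Nabarro type. The theorem says that, for every bulk relaxation scale $\eps^a$ with $a>0$, a superposition of $N$ transition layers moves in the limit like a system of $N$ repelling particles. The original barriers are built from two correctors, each of which solves a boundary value problem and has to be estimated at infinity. We solve neither problem. On the interface an approximate corrector suffices, and the Hahn--Banach theorem provides one whose decay is immediate. In the bulk, the whole error is absorbed by one explicit function of height and time. Apart from textbook facts, we use only the existence, regularity and decay of the stationary layer.
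\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit as $\eps\to0^+$ of the solution $\ue=\ue(x,y,t)$, $x\in\R$, $y\ge0$, $t\geq 0$, of
\begin{equation}\label{maineq}
\begin{cases}
\eps^a\pt_t \ue-\Delta \ue=0,& y>0,\ t>0,\\
\eps\pt_t \ue-\pt_y \ue+\frac1\eps W'(\ue)=0,& y=0,\ t>0,\\
\ue=u_\eps^0,& t=0,
\end{cases}
\end{equation}
with $a>0$ and a periodic potential $W$. The limit was identified by \textsc{Gao and Patrizi} \cite[Theorem 1.1]{GP}. Our purpose is to prove their theorem in a simpler way.

\subsection{Background and motivations}
Problem \eqref{maineq} is a scalar, dissipative version of the dislocation model of \textsc{Peierls and Nabarro} \cite{Pei,Nab}. The half-plane is an elastic body, its boundary is the slip plane, and a dislocation is a transition of $\ue(\cdot,0,t)$ between two neighboring wells of $W$.

If the term $\eps^a\pt_t\ue$ is dropped, the trace of $\ue$ solves an Allen--Cahn equation driven by the half-Laplacian. For that equation, \textsc{Gonz\'alez and Monneau} \cite{GM} showed by a barrier argument that the transition points obey, in the limit,
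\begin{equation}\label{ODE}
\dot z_i=\frac{c_0}{\pi}\sum_{j\ne i}\frac1{z_i-z_j},\qquad z_i(0)=z_i^0,\qquad i=1,\dots,N,
\end{equation}
with the mobility $c_0$ given in \eqref{constants}. This is a nonlocal counterpart of the metastable motion studied in \cite{CP}. The result has been extended to other fractional powers \cite{DFV,DPV} and to annihilating dislocations \cite{vMP}. For interacting fronts in higher dimensions, see \cite{PV,HP}.

For the coupled problem, the long time behavior of one layer at $\eps=1$ was studied by \textsc{Gao and Roquejoffre} \cite{GR}. In \cite{GP} it is shown that \eqref{ODE} remains the limit law for every $a>0$. That proof starts from the corrector and the supersolution of \cite{GM}, and from decay estimates for the corrector taken from \cite[Lemma 3.2]{MP}. It then builds a second corrector from a truncated Poisson problem, estimates it through the Green function, and checks the bulk inequality in four regimes of $y$.

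The proof below needs none of these steps. It also works directly with $W\in C^{2,\beta}$, whereas the estimates in \cite{MP} are stated for $W\in C^{4,\beta}$.

\subsection{Setting of the problem and main result}
The hypotheses are those of \cite{GP}. The potential satisfies, for some $0<\beta<1$,
\begin{equation}\label{W}
W\in C^{2,\beta}(\R),\quad W(\cdot+1)=W,\quad W=0\text{ on }\Z,\quad W>0\text{ on }\R\setminus\Z,\quad W''(0)>0.
\end{equation}
The stationary layer $\phi=\phi(x,y)$ is defined by
\begin{equation}\label{layer}
\begin{cases}
\Delta\phi=0,& y>0,\\
\pt_y\phi=W'(\phi),& y=0,\\
\pt_x\phi>0,\quad \phi(-\infty,y)=0,\quad\phi(+\infty,y)=1,& y\ge0,
\end{cases}
\end{equation}
and the normalization $\phi(0,0)=\frac12$. We put
\begin{equation}\label{constants}
p(x):=\pt_x\phi(x,0),\qquad V(x):=W''(\phi(x,0)),\qquad \alpha:=W''(0),\qquad c_0^{-1}:=\int_\R p^2\ud x.
\end{equation}
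Given $z_1^0<\dots<z_N^0$, the initial datum is
\begin{equation}\label{initial}
u_\eps^0(x,y):=\sum_{i=1}^N\phi\Big(\frac{x-z_i^0}{\eps},\frac y\eps\Big).
\end{equation}

As in \cite{GP}, the solution $\ue$ is taken as given. We understand it to be continuous on $\HP\times[0,\infty)$, bounded on bounded time intervals, and to satisfy \eqref{maineq} pointwise. It is unique by Lemma \ref{comparison}. Weaker notions of solution are covered by Remark \ref{weak}.

\begin{thm}[Gao--Patrizi]\label{mainthm}
Suppose that \eqref{W} holds and that $a>0$. Let $\ue$ solve \eqref{maineq} with datum \eqref{initial}, let $(z_1,\dots,z_N)$ solve \eqref{ODE}, and set $v_0(x,t):=\sum_{i=1}^NH(x-z_i(t))$. Then the following hold for all $x\in\R$ and $t\ge0$.
\begin{itemize}
\item[i)] On the interface,
\[
(v_0)_*(x,t)\le\liminf_{\substack{(x',y',t')\to(x,0,t)\\ \eps\to0^+}}\ue(x',y',t')
\le\limsup_{\substack{(x',y',t')\to(x,0,t)\\ \eps\to0^+}}\ue(x',y',t')\le (v_0)^*(x,t).
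\]
\item[ii)] For every $y>0$,
\[
\lim_{\eps\to0^+}\ue(x,y,t)=\frac1\pi\sum_{i=1}^N\Big(\frac\pi2+\arctan\frac{x-z_i(t)}{y}\Big).
\]
\end{itemize}
\end{thm}

\subsection{Heuristics}\label{heur}
Like \cite{GP}, we trap $\ue$ between barriers modeled on the ansatz of \cite{GM},
\[
\sum_{i=1}^N(\phi+\eps\dot z_i\psi)\Big(\frac{x-z_i(t)}\eps,\frac y\eps\Big),\qquad \psi\text{ harmonic}.
\]
Near the $i$-th layer, its error on the interface is $\dot z_i(L\psi-f)+o(1)$, where
\begin{equation}\label{Lf}
L\psi:=-\pt_y\psi(\cdot,0)+V\psi(\cdot,0),\qquad f:=p+\frac{V-\alpha}{\alpha c_0}.
\end{equation}
Raising the ansatz by $\eps\delta$ and letting it drift to the left with speed of order $\delta$ produces a margin of order $\delta$ in the interface inequality. This device is used in \cite{GM} and goes back to \textsc{Fife and McLeod} \cite{FM}. We spend the margin in two ways.

First, there is no need to solve $L\psi=f$. It is enough that $L\psi-f$ be uniformly small, so we may fix in advance a class of well-behaved functions $\psi$ and show that $f$ lies in the closure of its image. By duality, this comes down to the simplicity of the positive zero mode $p$ of $L$, which follows from the classical argument for positive kernels \cite{Jen}. Approximate correctors are a familiar tool in homogenization; see for example \cite{Ish}.

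Second, there is no need to cancel the bulk error. It is at most $C\eps^a/(y+\eps)$, uniformly in $x$, so it can be absorbed by a function that is concave in $y$ and increasing in $t$. Terms of this kind appear in \cite{GP}, where they control the remainder left by the second corrector. The function \eqref{B} below absorbs the entire error, at a cost of $O(\eps+\eps^a|\ln\eps|)$ on the interface.

\subsection{Notations}
We write $\R^2_+=\R\times(0,\infty)$. The letter $C$ stands for positive constants that do not depend on $\eps$. The Heaviside function $H$ equals $0$ on $(-\infty,0)$ and $1$ on $(0,\infty)$, with any value $H(0)\in[0,1]$. Upper and lower stars indicate upper and lower semicontinuous envelopes. The space $C_0(\R)$ of continuous functions vanishing at infinity carries the supremum norm.

Convolutions are taken in $x$, and $P_y(x)=\frac{y}{\pi(x^2+y^2)}$ is the Poisson kernel. A bounded harmonic function in $\R^2_+$ that is continuous up to the boundary is the Poisson integral of its trace. Since $\|P_y\|_{L^1}=1$ and $P_y\le1/(\pi y)$,
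\begin{equation}\label{poisson}
|P_y*g|\le\frac{\|g\|_{L^\infty}+\|g\|_{L^1}}{1+y}.
\end{equation}

\subsection{Organization of the paper}
Section \ref{sec2} collects the ingredients of the barriers and the comparison principle. The barriers are assembled in Section \ref{sec3}, and Theorem \ref{mainthm} is deduced in Section \ref{sec4}.

\section{Preliminary results}\label{sec2}
We treat in turn the particle system, the layer, the two correction terms and the comparison principle. Only Lemma \ref{CSlemma} is quoted without proof.

\subsection{The ODE system}

\begin{lem}\label{ODElemma}
System \eqref{ODE} has a smooth solution on $[0,\infty)$, and $z_1(t)<\dots<z_N(t)$ for all $t$.
\end{lem}

\begin{proof}
As long as the points are distinct,
\[
\frac{\mathrm d}{\mathrm dt}\sum_i z_i^2=\frac{c_0}\pi N(N-1),\qquad
\frac{\mathrm d}{\mathrm dt}\sum_{i<j}\ln(z_j-z_i)=\frac\pi{c_0}\sum_i\dot z_i^2\ge0 .
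\]
On a bounded time interval, the first identity bounds the points, and hence the gaps, from above. The second then bounds each gap away from zero. So the local solution continues for all time.
\end{proof}

\subsection{The layer solution $\phi$}
We use the following result of \textsc{Cabr\'e and Sol\`a-Morales}.

\begin{lem}[{\cite[Theorems 1.2 and 1.6, Lemma 2.3]{CS}}]\label{CSlemma}
Under \eqref{W}, problem \eqref{layer} has a unique solution with $\phi(0,0)=\frac12$. It belongs to $C^2(\HP)$, its first and second derivatives are bounded, and $0<p(x)\le C/(1+x^2)$.
\end{lem}

Let
\[
\Theta(x,y):=\frac12+\frac1\pi\arctan\frac xy\quad\text{for }y>0,\qquad \Theta(x,0):=H(x).
\]
This function is bounded, harmonic in $\R^2_+$, homogeneous of degree zero, and continuous on $\HP\setminus\{(0,0)\}$. We have $\int_\R p=1$ and
\begin{equation}\label{rep}
\phi(x,y)=\int_\R\Theta(x-s,y)\,p(s)\ud s,
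\end{equation}
because both sides are bounded, harmonic and continuous up to the boundary, with the same trace. In particular, $\pt_x\phi(\cdot,y)=P_y*p$.

The interaction between layers comes from their tails. We need only the following weak form of \cite[Theorem 3.1]{GM}, which has a direct proof.

\begin{lem}\label{tail}
As $|x|\to\infty$, we have $x\,(\phi(x,0)-H(x))\to-\dfrac1{\alpha\pi}$.
\end{lem}

\begin{proof}
Since $\pt_y\phi(x,0)=W'(\phi(x,0))=(\alpha+o(1))(\phi(x,0)-H(x))$, we must show that $-\pi x\,\pt_y\phi(x,0)\to1$. As $\pt_{yy}\phi$ is bounded, we may evaluate $\pt_y\phi$ at height $h=x^{-2}$ instead of $0$. By \eqref{rep},
\[
-\pi x\,\pt_y\phi(x,h)=\int_\R\frac{x(x-s)}{(x-s)^2+h^2}\,p(s)\ud s .
\]
On $\{|s-x|\ge|x|/2\}$ the fraction is at most $2$ in absolute value, and it tends to $1$ for each fixed $s$. So this part of the integral tends to $\int p=1$. On the complement $p(s)\le Cx^{-2}$, so the remaining part is bounded by
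\[
\frac C{|x|}\int_0^{|x|}\frac{r\ud r}{r^2+h^2}=\frac{C\ln(1+x^6)}{2|x|}\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{The approximate corrector $\psi$}
Let $L$ and $f$ be as in \eqref{Lf}. Since $V(\pm\infty)=\alpha$, we have $f\in C_0(\R)$. Moreover $\int Vp=W'(1)-W'(0)=0$, so the definition of $c_0$ gives
\begin{equation}\label{orth}
\int_\R fp\ud x=\frac1{c_0}-\frac{\alpha}{\alpha c_0}=0 .
\end{equation}

\begin{lem}\label{psilemma}
For every $\eta>0$ there is a harmonic function $\psi$, smooth on $\HP$, such that $\|L\psi-f\|_{L^\infty}\le\eta$ and, with a constant $C$ depending on $\eta$,
\begin{equation}\label{psidecay}
|\psi|+|\pt_x\psi|\le\frac C{1+y},\qquad \psi(\cdot,0),\ \pt_y\psi(\cdot,0)\in C_0(\R).
\end{equation}
\end{lem}

\begin{proof}
Fix $M>\sup|V|$ and set
\[
m:=M-V>0,\qquad G:=\int_0^\infty e^{-Ms}P_s\ud s .
\]
The kernel $G$ is positive, even and integrable. For $g\in C_c^\infty(\R)$, let $\psi_g$ be the Poisson integral of $G*g$:
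\[
\psi_g(\cdot,y):=P_y*G*g=e^{My}\int_y^\infty e^{-Ms}\,P_s*g\ud s .
\]
Differentiation gives $\pt_y\psi_g=M\psi_g-g$ on $y=0$. The function $G*g$ and all its derivatives lie in $L^1\cap C_0(\R)$. Hence $\psi_g$ is smooth on $\HP$ and, by \eqref{poisson}, satisfies \eqref{psidecay}. Also,
\[
L\psi_g=g-m\,(G*g).
\]
It remains to show that $f$ lies in the closure in $C_0(\R)$ of the linear space $\{L\psi_g\}$. By the Hahn--Banach and Riesz theorems and \eqref{orth}, it suffices to prove that every finite signed measure $\nu$ that annihilates this space is a multiple of $p\ud x$.

By Fubini's theorem, such a measure satisfies
\begin{equation}\label{fixed}
\nu=G*(m\nu).
\end{equation}
In particular it has an integrable density, which we also call $\nu$. The function $p$ solves \eqref{fixed} as well. Indeed, $M\pt_x\phi-\pt_y\pt_x\phi$ is bounded and harmonic, with trace $mp$ by \eqref{layer}. Therefore
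\[
-\pt_y\big(e^{-My}\pt_x\phi\big)=e^{-My}P_y*(mp),
\]
and integration over $y>0$ gives $p=G*(mp)$.

After subtracting a multiple of $p$, we may thus assume that $\nu$ solves \eqref{fixed} and $\int\nu=0$. If $\nu\ne0$, it takes both signs on sets of positive measure. Since $G>0$, it follows that $|\nu|<G*(m|\nu|)$ almost everywhere. Then
\[
\int_\R mp\,|\nu|<\int_\R mp\;G*(m|\nu|)=\int_\R m|\nu|\;G*(mp)=\int_\R mp\,|\nu|<\infty,
\]
which is absurd. Hence $\nu=0$.
\end{proof}

\subsection{The bulk term $B_\eps$}
For $0<\eps<1$ and $y,t\geq0$, define
\begin{equation}\label{B}
B_\eps(y,t):=\eps^2t+\eps^a\int_0^y\ln\frac{s+\eps^{-2}}{s+\eps}\ud s .
\end{equation}
Then
\begin{equation}\label{Bsuper}
\eps^a\pt_tB_\eps-\pt_{yy}B_\eps=\eps^a\Big(\eps^2-\frac1{y+\eps^{-2}}+\frac1{y+\eps}\Big)\ge\frac{\eps^a}{y+\eps}.
\end{equation}
The integrand in \eqref{B} lies between $0$ and $3|\ln\eps|$, so
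\begin{equation}\label{Bsmall}
B_\eps(0,t)=\eps^2t,\qquad 0\le\pt_yB_\eps\le3\eps^a|\ln\eps| .
\end{equation}
In particular $B_\eps\ge0$, and $B_\eps\to0$ locally uniformly as $\eps\to0^+$.

\subsection{The comparison principle}
A continuous function $w$ on $\HP\times[0,T]$ is a \emph{supersolution} if, pointwise for $0<t\le T$,
\[
\eps^a\pt_tw-\Delta w\ge0\quad\text{for }y>0,\qquad
\mathcal R_\eps[w]:=\eps\pt_tw-\pt_yw+\tfrac1\eps W'(w)\ge0\quad\text{for }y=0 .
\]
It is a \emph{subsolution} if the opposite inequalities hold. We include the standard proof of comparison.

\begin{lem}\label{comparison}
Let $\underline w$ be a subsolution that is bounded above, and $\overline w$ a supersolution that is bounded below. If $\underline w\le\overline w$ at $t=0$, then $\underline w\le\overline w$ on $\HP\times[0,T]$.
\end{lem}

\begin{proof}
Let $\rho:=e^{\lambda t}(1+x^2+y^2)$ with $\lambda>\max\{4\eps^{-a},\eps^{-2}\sup|W''|\}$. If the claim fails, $(\underline w-\overline w)/\rho$ attains a maximum $\theta>0$ at a point with $t>0$. The function $D:=\underline w-\overline w-\theta\rho$ is nonpositive and vanishes at that point, so $\pt_tD\ge0$ there. If $y>0$, then also $\Delta D\le0$, and
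\[
0\le\eps^a\pt_tD-\Delta D\le\theta\rho\,(4-\eps^a\lambda)<0 .
\]
If $y=0$, then $\pt_yD\le0$ and $\pt_y\rho=0$, so
\[
0\le\eps\pt_tD-\pt_yD\le\theta\rho\,\big(\eps^{-1}\sup|W''|-\eps\lambda\big)<0 .
\]
Both cases are impossible.
\end{proof}

\begin{rem}\label{weak}
The same proof allows growth $o(x^2+y^2)$ in place of boundedness. It also applies when one of the two functions is a viscosity solution and the other is $C^2$ up to the boundary, as our barriers are: the latter, modified by $\pm\theta\rho$, serves as a test function. So Theorem \ref{mainthm} holds for such solutions too.
\end{rem}

\section{Construction of super- and subsolutions}\label{sec3}
We build both barriers at once. Upper signs refer to the supersolution and lower signs to the subsolution.

Since $p$ is continuous and positive and $V(\pm\infty)=\alpha>0$, there is $A>0$, depending only on $W$, such that
\begin{equation}\label{A}
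Ap+V\ge\frac\alpha2\quad\text{on }\R .
\end{equation}
Fix $T,\delta>0$ and write $c_i:=\dot z_i$. By Lemma \ref{ODElemma} there are $d,\bar c>0$ such that, on $[0,T]$, we have $|c_i|,|\dot c_i|\le\bar c$ and $|z_i-z_j|\ge d$ for $i\neq j$. By Lemma \ref{psilemma} we can fix $\psi$, independent of $\eps$, with
\begin{equation}\label{psichoice}
\bar c\,\|L\psi-f\|_{L^\infty}\le\frac{\alpha\delta}4 .
\end{equation}
For $0<\eps<1$, let
\[
X_i:=\frac{x-z_i(t)\pm A\delta(1+t)}\eps,\qquad
v^\pm_\eps(x,y,t):=\sum_{i=1}^N\big(\phi+\eps c_i(t)\psi\big)\Big(X_i,\frac y\eps\Big).
\]
The function $v_\eps^\pm$ is bounded and harmonic in $(x,y)$, and
\begin{equation}\label{vt}
\eps\pt_tv_\eps^\pm=\sum_{i=1}^N\Big[(-c_i\pm A\delta)(\pt_x\phi+\eps c_i\pt_x\psi)+\eps^2\dot c_i\psi\Big]\Big(X_i,\frac y\eps\Big).
\end{equation}
By \eqref{poisson} and \eqref{psidecay}, the functions $\pt_x\phi$, $\pt_x\psi$ and $\psi$ are bounded by $C/(1+y)$. Hence there is $K>0$, independent of $\eps$, such that
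\begin{equation}\label{K}
|\pt_tv_\eps^\pm|\le\frac K{y+\eps}\quad\text{on }\HP\times[0,T].
\end{equation}
The barriers are
\begin{equation}\label{w}
w_\eps^\pm:=v_\eps^\pm\pm(\eps\delta+KB_\eps).
\end{equation}

\begin{prop}\label{superprop}
For all sufficiently small $\eps$, the function $w_\eps^+$ is a supersolution and $w_\eps^-$ is a subsolution on $\HP\times[0,T]$.
\end{prop}

\begin{proof}
For $y>0$, \eqref{K} and \eqref{Bsuper} give
\[
\pm(\eps^a\pt_tw_\eps^\pm-\Delta w_\eps^\pm)=\pm\eps^a\pt_tv_\eps^\pm+K(\eps^a\pt_tB_\eps-\pt_{yy}B_\eps)\ge0 .
\]

For $y=0$ we expand around the nearest layer, as in \cite{GM}. We omit the argument $y=0$, and $o(1)$ denotes quantities that tend to $0$ with $\eps$, uniformly in $(x,t)\in\R\times[0,T]$.

Given $(x,t)$, choose $i$ with $|X_i|$ minimal. Since $\eps(X_j-X_i)=z_i-z_j$, we have $\eps|X_j|\ge d/2$ for $j\ne i$. So $p$, $\psi$ and $\pt_y\psi$ are $o(1)$ at these $X_j$, and Lemma \ref{tail} gives $(\phi-H)(X_j)=O(\eps)$ and
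\begin{equation}\label{S}
S:=\frac1\eps\sum_{j\ne i}(\phi-H)(X_j)=-\frac1{\alpha\pi}\sum_{j\ne i}\frac1{\eps X_j}+o(1).
\end{equation}
In particular $S$ is bounded. By \eqref{Bsmall}, $w_\eps^\pm$ differs by an integer from
\[
\phi(X_i)+\eps\big(S+c_i\psi(X_i)\pm\delta+o(1)\big).
\]
Also, $\pt_y\phi(X_j)=W'(\phi(X_j))=\alpha(\phi-H)(X_j)+o(\eps)$ for $j\neq i$. Taylor's formula, \eqref{Bsmall} and \eqref{vt} now yield
\begin{align*}
\tfrac1\eps W'(w_\eps^\pm)&=\tfrac1\eps W'(\phi(X_i))+V(X_i)\big(S+c_i\psi(X_i)\pm\delta\big)+o(1),\\
\pt_yw_\eps^\pm&=\tfrac1\eps W'(\phi(X_i))+\alpha S+c_i\pt_y\psi(X_i)+o(1),\\
\eps\pt_tw_\eps^\pm&=(-c_i\pm A\delta)\,p(X_i)+o(1).
\end{align*}
Therefore
\begin{equation}\label{residual}
\mathcal R_\eps[w_\eps^\pm]=\Big[c_i(L\psi-p)+(V-\alpha)S\pm\delta(Ap+V)\Big](X_i)+o(1).
\end{equation}

Next we claim that
\begin{equation}\label{product}
\big(V(X_i)-\alpha\big)\Big(S+\frac{c_i}{\alpha c_0}\Big)=o(1).
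\end{equation}
Both factors are bounded. If $|X_i|\ge\eps^{-1/2}$, the first is $o(1)$. Otherwise $\eps X_j=z_i-z_j+O(\eps^{1/2})$ for $j\neq i$, and the second is $o(1)$ by \eqref{S} and \eqref{ODE}. This proves \eqref{product}.

Inserting \eqref{product} in \eqref{residual} and using \eqref{A} and \eqref{psichoice}, we obtain
\[
\pm\mathcal R_\eps[w_\eps^\pm]=\Big[\delta(Ap+V)\pm c_i(L\psi-f)\Big](X_i)+o(1)\ge\frac{\alpha\delta}4+o(1),
\]
which is positive for small $\eps$.
\end{proof}

It remains to compare the barriers with the initial datum.

\begin{prop}\label{initprop}
For all sufficiently small $\eps$, we have $w_\eps^-(\cdot,\cdot,0)\le u_\eps^0\le w_\eps^+(\cdot,\cdot,0)$ on $\HP$.
\end{prop}

\begin{proof}
Since $B_\eps\ge0$, it suffices to show that $E:=\pm(v_\eps^\pm(\cdot,\cdot,0)-u_\eps^0)+\eps\delta$ is nonnegative. This function is bounded and harmonic, so we need only consider $y=0$. There $u_\eps^0=\sum_i\phi(X_i\mp A\delta/\eps)$. For $\eps\le A\delta$, the monotonicity of $\phi$ gives
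\[
E\ge\sum_{i=1}^N\Big[\,|\phi(X_i)-\phi(X_i\mp1)|+\eps\Big(\frac\delta N-\bar c\,|\psi(X_i)|\Big)\Big].
\]
The $i$-th term is nonnegative if $X_i$ lies outside the set $\{X\in\R:\bar c\,|\psi(X)|\ge\delta/N\}$, which is compact and independent of $\eps$. On this set $|\phi(X)-\phi(X\mp1)|$ has a positive lower bound, so for small $\eps$ the term is nonnegative there too.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{sec4}
We now let $\eps\to0^+$ and then $\delta\to0^+$. The two statements are obtained together.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $\eps_n\to0^+$ and $(x_n,y_n,t_n)\to(x,y,t)$ in $\HP\times[0,\infty)$. Fix $T>t$ and $\delta>0$. By Propositions \ref{superprop} and \ref{initprop} and Lemma \ref{comparison}, for small $\eps$,
\[
w_\eps^-\le\ue\le w_\eps^+\quad\text{on }\HP\times[0,T].
\]
All terms of $w_\eps^\pm$ other than the layers tend to $0$ locally uniformly. So, by \eqref{rep} and the homogeneity of $\Theta$,
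\[
w_{\eps_n}^\pm(x_n,y_n,t_n)=\sum_{i=1}^N\int_\R\Theta\big(x_n-z_i(t_n)\pm A\delta(1+t_n)-\eps_ns,\;y_n\big)\,p(s)\ud s+o(1).
\]
Since $0\le\Theta\le1$ and $\int p=1$, Fatou's lemma gives
\[
\limsup_{n\to\infty}u_{\eps_n}(x_n,y_n,t_n)\le\sum_{i=1}^N\Theta^*\big(x-z_i(t)+A\delta(1+t),\,y\big),
\]
and likewise a lower bound with $\Theta_*$ and $-A\delta(1+t)$. Letting $\delta\to0^+$ and using semicontinuity, we find
\[
\sum_{i=1}^N\Theta_*(x-z_i(t),y)\le\liminf_{n\to\infty}u_{\eps_n}(x_n,y_n,t_n)
\le\limsup_{n\to\infty}u_{\eps_n}(x_n,y_n,t_n)\le\sum_{i=1}^N\Theta^*(x-z_i(t),y).
\]

If $y>0$, then $\Theta_*=\Theta^*=\Theta$ at these points, and ii) follows. If $y=0$, the two outer sums are the left and right limits of $v_0(\cdot,t)$ at $x$. Both lie between $(v_0)_*(x,t)$ and $(v_0)^*(x,t)$, and i) follows.
\end{proof}

\begin{rem}
The size of $\eps^a$ matters only in \eqref{Bsmall}. The theorem and its proof therefore remain valid if $\eps^a$ is replaced by any $\mu_\eps>0$ with $\mu_\eps|\ln\eps|\to0$.
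\end{rem}

\end{document}
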